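\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\spec}[1]{\dim_{\mathrm{A}}^{#1}}
\newcommand{\uspec}[1]{\overline{\dim}_{\mathrm{A}}^{#1}}
\newcommand{\qA}{\dim_{\mathrm{qA}}}

\title{The Assouad spectrum and the upper spectrum: \\ a proof by rounding the radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fraser, Hare, Hare, Troscheit and Yu proved that the upper Assouad spectrum of a set in $\mathbb{R}^d$ is the running supremum of its Assouad spectrum. We derive this theorem from the definitions by a single covering estimate, in which the small scale is held fixed and the large scale is rounded down to one of finitely many powers of it. The argument has no cases, treats bounded and unbounded sets alike, and gives an explicit error when the supremum is replaced by a finite maximum. We also give a short deduction of the fact that the spectrum tends to the quasi-Assouad dimension.
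\end{abstract}

\section{Assouad type spectra}

Dimensions of Assouad type measure how many sets of size $r$ are needed to cover a ball of radius $R$, and they differ in which pairs of scales are admitted. The Assouad spectrum at $\theta$ admits the pairs with $r=R^{1/\theta}$, while the upper spectrum admits all pairs with $r \leq R^{1/\theta}$. The main theorem of Fraser, Hare, Hare, Troscheit and Yu \cite[Theorem 2.1]{FHHTY} expresses the second quantity in terms of the first. The purpose of this note is to give a simpler proof.

Throughout, $F \subseteq \mathbb{R}^d$ is non-empty and possibly unbounded, and balls are closed unless stated otherwise. Write $N(E,r)$ for the least number of sets of diameter at most $r$ that cover $E$, and put
\[
M(R,r) = \sup_{x \in F} N\big(B(x,R) \cap F, r\big).
\]
For $\theta \in (0,1)$, the \emph{Assouad spectrum} of Fraser and Yu \cite{FY} and the \emph{upper spectrum} are
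\begin{align*}
\spec{\theta} F &= \inf \Big\{ \alpha \geq 0 : (\exists C>0)\, (\forall\, 0<r = R^{1/\theta}<1) \ \ M(R,r) \leq C (R/r)^\alpha \Big\}, \\
\uspec{\theta} F &= \inf \Big\{ \alpha \geq 0 : (\exists C>0)\, (\forall\, 0<r \leq R^{1/\theta}<1) \ \ M(R,r) \leq C (R/r)^\alpha \Big\}.
\end{align*}
The upper spectrum is non-decreasing in $\theta$, and its limit as $\theta \to 1$ is the \emph{quasi-Assouad dimension} $\qA F$ of L\"u and Xi \cite{LuXi}.

The obstacle to comparing the two spectra is that the constant $C$ in the first definition depends on the parameter, whereas the second asks for one constant that serves all parameters in $(0,\theta]$. The proof in \cite{FHHTY} takes a sequence of nearly extremal pairs of scales and passes to a subsequence along which the parameters converge monotonically. It then treats separately convergence from above, convergence from below, and convergence to $0$. The last case is handled through the box-counting dimension if $F$ is bounded, and otherwise by iterating covers at two parameters with rationally independent logarithms. The book \cite[Section 3.3.2]{Book} follows this proof and omits the unbounded case. Banaji, Rutar and Troscheit \cite{BRT} extend the theorem to generalised Assouad dimensions of bounded doubling spaces.

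The simplest earlier proof that we know, and the closest to ours, is due to Orgov\'anyi and Rutar \cite[Corollary B]{OR}. It applies to metric spaces of finite quasi-Assouad dimension. They first construct a Lipschitz function which approximates $(u,v) \mapsto \log_2 M(2^{-v},2^{-u})$ to within $o(u)$, see \cite[Theorem A]{OR}. A short subsequence argument then gives the formula, with the parameter $0$ included in the supremum. Their Lipschitz estimate can be used once more to discard this extra term.

For general background on these dimensions see \cite{Book}, and for a classification of the functions that occur as Assouad spectra see \cite{Rutar}.

\section{Results}

We prove the following in Section \ref{mainproof}. The identity \eqref{identity} is \cite[Theorem 2.1]{FHHTY}, and \eqref{grid} is the quantitative form in which our argument delivers it.

\begin{thm} \label{main}
Let $F \subseteq \mathbb{R}^d$ and $\theta \in (0,1)$. Then
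\begin{equation} \label{identity}
\uspec{\theta} F = \sup_{0<\theta' \leq \theta} \spec{\theta'} F.
\end{equation}
Moreover, for every integer $n \geq 1$,
\begin{equation} \label{grid}
\uspec{\theta} F \leq \max_{1 \leq k \leq n} \spec{k\theta/n} F + \frac{d\,\theta}{n(1-\theta)}.
\end{equation}
\end{thm}

What makes the proof short is the choice of which scale to move. Suppose that $R=r^t$ and that we wish to replace $t$ by a nearby parameter $t'$. Adjusting $r$, as in \cite{FHHTY}, and adjusting $R$ change the scale in question by the factors
\[
(R/r)^{\frac{|t-t'|}{t'(1-t)}} \qquad \text{and} \qquad (R/r)^{\frac{|t-t'|}{1-t}}
\]
respectively. The second exponent has no singularity at $t'=0$, so finitely many values of $t'$ serve all of $(0,\theta]$, and only finitely many constants $C$ are involved.

The ingredients are familiar. Covering through an intermediate scale is how the regularity of the spectrum is proved in \cite[Section 3]{FY} and \cite[Section 3.1]{Rutar}. The idea of varying $R$ with $r$ fixed also underlies the proof of Orgov\'anyi and Rutar, who point out that \eqref{identity} is an exchange of limit and supremum justified by equicontinuity. Our contribution is to replace the Lipschitz approximation, the subsequence and the endpoint $0$ by one rounding step. We always round $t$ upwards, so the parameter $0$ never occurs and the only input needed is a comparison of volumes.

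The principal application of \eqref{identity} is \cite[Corollary 2.2]{FHHTY}, which we recover in Section \ref{corproof} without using continuity of the spectrum.

\begin{cor} \label{maincor}
Every $F \subseteq \mathbb{R}^d$ satisfies $\lim_{\theta \to 1} \spec{\theta} F = \qA F$.
\end{cor}

Finally, the definitions make sense for any non-empty metric space $F$. Changing one step of the proof, as we do in Section \ref{metricproof}, gives the theorem in the generality of \cite{OR}.

\begin{prop} \label{metric}
Theorem \ref{main} holds for every metric space $F$ with $\qA F<\infty$, with $\qA F$ in place of $d$.
\end{prop}

\section{Proofs}

\subsection{Rounding the radius: proof of Theorem \ref{main}} \label{mainproof}

The inequality $\geq$ in \eqref{identity} is immediate from the definitions, and the inequality $\leq$ follows from \eqref{grid} on letting $n \to \infty$. To prove \eqref{grid}, put $\delta = \theta/n$ and let $\alpha > \max_{1 \leq k \leq n} \spec{k\delta} F$. Taking the largest of $n$ constants, we find $C$ such that
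\begin{equation} \label{hyp}
M(r^{k\delta}, r) \leq C \big(r^{k\delta}/r\big)^\alpha \qquad \text{for all } 0<r<1 \text{ and } 1 \leq k \leq n.
\end{equation}

Let $x \in F$ and $0<r \leq R^{1/\theta}<1$. Since $r^{n\delta} \leq R<1$, there is $k \in \{1, \dots, n\}$ with
\[
\rho := r^{k\delta} \leq R < r^{(k-1)\delta}.
\]
Cover $B(x,R) \cap F$ by the balls of radius $\rho$ centred at the points of a maximal $\rho$-separated subset of it. The concentric open balls of radius $\rho/2$ are disjoint and lie in $B(x,3R/2)$, so there are at most $(3R/\rho)^d \leq 3^d r^{-d\delta}$ of them. Applying \eqref{hyp} to each ball of the cover gives
\begin{equation} \label{cover}
N\big(B(x,R) \cap F, r\big) \leq 3^d r^{-d\delta} \cdot C \Big(\frac{\rho}{r}\Big)^{\alpha} \leq 3^d C \Big(\frac{R}{r}\Big)^{\alpha + \frac{d\delta}{1-\theta}},
\end{equation}
because $\rho \leq R$ and $r^{-(1-\theta)} \leq R/r$. Hence $\uspec{\theta} F \leq \alpha + d\delta/(1-\theta)$, and letting $\alpha$ decrease to the maximum proves \eqref{grid}. \qed

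\subsection{The right endpoint: proof of Corollary \ref{maincor}} \label{corproof}

We use the telescoping argument of \cite[Section 3]{FY}. A set of diameter at most $\rho$ which meets $F$ lies in a ball of radius $\rho$ centred in $F$, and so
\begin{equation} \label{submult}
M(R,r) \leq M(R,\rho)\, M(\rho,r).
\end{equation}
Let $\phi, \theta \in (0,1)$, choose the integer $m \geq 1$ with $\theta\phi < \theta^m \leq \phi$, and let $\alpha > \spec{\theta} F$, with associated constant $C$. For $0<R<1$, repeated use of \eqref{submult} gives
\begin{align*}
M(R,R^{1/\phi}) \leq M(R,R^{1/\theta^m}) &\leq \prod_{j=0}^{m-1} M\big(R^{1/\theta^j}, R^{1/\theta^{j+1}}\big) \\
&\leq C^m \Big(\frac{R}{R^{1/\theta^m}}\Big)^\alpha \leq C^m \Big(\frac{R}{R^{1/(\theta\phi)}}\Big)^\alpha.
\end{align*}
As $m$ does not depend on $R$, it follows that
\[
\Big(\frac{1}{\phi}-1\Big) \spec{\phi} F \leq \Big(\frac{1}{\theta\phi}-1\Big) \spec{\theta} F.
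\]
Letting $\theta \to 1$ shows that $\spec{\phi} F \leq \liminf_{\theta \to 1} \spec{\theta} F$ for every $\phi$. By Theorem \ref{main},
\[
\qA F = \sup_{0<\phi<1} \spec{\phi} F \leq \liminf_{\theta \to 1} \spec{\theta} F \leq \limsup_{\theta \to 1} \spec{\theta} F \leq \qA F,
\]
so equality holds throughout. \qed

\subsection{Metric spaces: proof of Proposition \ref{metric}} \label{metricproof}

Only the volume count in Section \ref{mainproof} used the ambient space. Keep the notation of that section and let $D > \qA F$. We have $Rr^\delta \leq \rho$ by the choice of $k$, and $Rr^\delta \leq R^{1+\delta}$ because $r \leq R$. Since $\uspec{1/(1+\delta)} F < D$, there is a constant $c$, independent of $r$ and $R$, such that
\[
M(R,\rho) \leq M(R,Rr^\delta) \leq c\, r^{-D\delta}.
\]
By \eqref{submult} and \eqref{hyp}, the estimate \eqref{cover} therefore holds with $c$ in place of $3^d$ and $D$ in place of $d$. Letting $D$ decrease to $\qA F$ gives \eqref{grid}, and \eqref{identity} follows as before. \qed

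\end{document}
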